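\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{definition}{\par\medskip\noindent{\bf Definition.} }{\par\medskip}
\newenvironment{notation}{\par\medskip\noindent{\bf Notation.} }{\par\medskip}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\Sync}{\mathrm{Sync}}
\newcommand{\Copy}{\mathrm{Copy}}
\newcommand{\Move}{\mathrm{Move}}

\begin{document}

\title{Three tapes with a pushdown store or with counters\\ are as good as two heads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Turing machine tape with two heads can be simulated in real time by
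four single-head tapes \cite{LS81}, but not by two \cite{JSV97}. Jiang,
Seiferas and Vit\'anyi asked whether their lower bound extends to three
tapes, and even to three tapes with a pushdown store.

We answer the second question negatively: three tapes and a pushdown
store simulate a two-head tape in real time.

We also show that three tapes and a fixed number of counters suffice.
Hence the fourth tape can be made oblivious and restricted to
logarithmic space. The case of three tapes with no other storage
remains open.
\end{abstract}

\section{Introduction}

Two heads on one tape have an ability that two heads on separate tapes
lack: each can read what the other has written. For instance, they
implement a double-ended queue with no delay. A simulator with one head
per tape has to carry data from tape to tape instead. In real time it
must do so while remaining ready, at every step, to answer for both of
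the simulated heads.

In this paper we study how much storage such a simulator needs. We show
that three single-head tapes are enough when they are assisted by either
of two weak devices, a pushdown store or a fixed number of counters.

If only the total running time matters, heads can be replaced by equally
many tapes at a linear cost, as shown by Sto{\ss} \cite{Sto70}. The first
real-time simulation is due to Fischer, Meyer and Rosenberg
\cite{FMR72}. Leong and Seiferas \cite{LS81} reduced the number of tapes
for $h\ge2$ heads to $4h-4$. For two heads this gives four tapes, and we
know of no later improvement. In the other direction, Jiang, Seiferas
and Vit\'anyi \cite{JSV97} used Kolmogorov complexity to prove that two
tapes are not enough.

The closing discussion of \cite{JSV97} proposes to rule out three tapes
as well, by combining that argument with Aanderaa's method of heads
running at very different speeds \cite{Aan74}. It also raises the
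stronger possibility that three tapes together with a pushdown store do
not suffice.

We prove that three tapes and a pushdown store do suffice (Theorem
\ref{t:pd}), which settles the stronger question. In that simulation the
data travels through the pushdown store. Our second result (Theorem
\ref{t:count}) needs no such channel. The extra storage consists of
counters, which hold only lengths and positions, and all the data moves
directly between the three tapes. It follows that the fourth tape of a
simulator can be shortened to $O(\log n)$ cells.

We do not decide whether three tapes alone are enough. Our results show,
however, that a proof of impossibility would have to break down as soon
as the simulator receives logarithmically many extra bits.

Both proofs rebalance the tapes in the background, as in
\cite{FMR72,LS81}, and both use neighbourhoods of geometrically
decreasing sizes, an idea that goes back to Hennie and Stearns
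\cite{HS66}. The main new ingredient is in the second proof. There two
of the three heads are tied to the simulated heads, and the third cannot
copy anything by itself. We let the simulated heads do the copying as a
side effect of their own motion. The input then chooses which tape
receives each piece of data, but with three tapes every sequence of
choices spreads the data to all of them.

Section \ref{s:prel} fixes the terminology and states the two known
facts that we use. Section \ref{s:model} describes our simulators and
reduces their task to one copying operation. Section \ref{s:main}
contains the theorems, and Section \ref{s:concl} discusses what is left
open.

\section{Preliminaries}\label{s:prel}

A \emph{storage unit} executes commands one at a time and replies to
them. A \emph{tape} has cells indexed by the integers, initially blank,
and one head. Its commands report the scanned symbol, overwrite it, or
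move the head by one cell. A \emph{two-head tape} has these commands for
each of its heads. A \emph{pushdown store} has the usual push and pop
commands. A \emph{counter} holds an integer, initially zero, and its
commands add $\pm1$ or report the sign.

A \emph{machine} is a deterministic finite control attached to finitely
many storage units. In one step it may inspect and update each unit
once.

\begin{definition}
A machine \emph{simulates} a storage unit $U$ \emph{with delay $c$} if,
on every sequence of commands for $U$, it gives the reply of $U$ to each
command before reading the next one, and spends at most $c$ steps on
each command. If $c=1$ the simulation is in \emph{real time}.
\end{definition}

The first fact is the standard speed-up by enlarging the alphabets and
the finite control.

\begin{fact}[\cite{HS65,FMR68}]\label{f:speed}
A simulation with constant delay by tapes, pushdown stores and counters
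can be converted into a real-time simulation with the same number of
units of each kind.
\end{fact}

A tape is \emph{oblivious} if the position of its head depends only on
the number of steps made.

\begin{fact}[\cite{Vit85}, see also \cite{SV88}]\label{f:vit}
Any fixed number of counters can be simulated in real time by one
oblivious tape that uses $O(\log n)$ cells in the first $n$ steps.
\end{fact}

\begin{notation}
We write $[p\pm r]$ for the set of integers at distance at most $r$ from
$p$.
\end{notation}

\section{Simulators with a background process}\label{s:model}

Let $U$ be the two-head tape to be simulated. We call its cells and
heads \emph{virtual}. The left virtual head is denoted by $L$ and the
right one by $R$, and the same letters denote their positions. If they
cross, the finite control exchanges their names.

\subsection{Hosts and drift}

A head of the simulator \emph{hosts} a virtual head if it scans the
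stored copy of the current virtual cell and executes the commands for
that virtual head. We then also say that its tape is the host. A head
that is not a host is \emph{free}, and so is its tape.

Our simulators alternate between serving one command and making $C$
\emph{background steps}, where $C$ is a large constant. A background
step is of one of two kinds:
\begin{itemize}
\item an ordinary step, in which the hosts may read and write but do not
move;
\item an \emph{atomic operation}, which consists of a bounded number of
steps in which all heads may move, and which ends with both virtual
heads hosted.
\end{itemize}
The bound on the length of atomic operations is chosen after all other
constants. Thus the delay is constant, and any rearrangement within a
bounded distance of the heads costs one background step.

\begin{definition}
The \emph{drift} of a period of time is the largest distance, during
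that period, between a virtual head and its position at the beginning of
the period.
\end{definition}

The drift of consecutive periods is at most the sum of their drifts. A
period of $t$ background steps has drift at most $t/C+1$.

\subsection{Epochs}

The virtual tape is divided at a position $s$ called the \emph{seam}.
Tape 1 stores the cells up to $s$ and hosts $L$. Tape 2 stores the cells
beyond $s$ and hosts $R$. On both tapes, virtual cell $x$ is stored in
cell $x$.

\begin{definition}
An \emph{epoch of width $d$} starts with $R-L=d$ and
\begin{equation}\label{e:seam}
L+d/4\le s\le R-d/4 .
\end{equation}
Let $s'=\lfloor (L+R)/2\rfloor$, for the initial values of $L$ and $R$.
The epoch copies the cells between $s$ and $s'$ to the other one of
tapes 1 and 2, and ends with seam $s'$ and with these two tapes as
hosts.
\end{definition}

An epoch may use records left by the previous one, such as the position
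of the seam. Our records can be created and erased atomically when $d$
is bounded, and they allow an atomic comparison of $R-L$ with a
constant.

\begin{lemma}\label{l:epoch}
Suppose that, for some constant $d_0\ge4$, a simulator can perform every
epoch of width $d\ge d_0$ with drift at most $d/20$, serving all
commands correctly. Then its storage units can simulate $U$ in real
time.
\end{lemma}

\begin{proof}
While $R-L<d_0$, we serve each command atomically and move the seam to
the midpoint. Crossings of the heads occur only in this mode. When $R-L$
reaches $d_0$, condition (\ref{e:seam}) holds and we start an epoch.

After an epoch of width $d$, the distance $d'$ between the heads lies
between $0.9d$ and $1.1d$. Each head is at distance at least
\[
d/2-1/2-d/20\ \ge\ 1.1d/4\ \ge\ d'/4
\]
from the new seam, so (\ref{e:seam}) holds again. We start another epoch
if $d'\ge d_0$, and return to the atomic mode otherwise. The delay is
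constant and Fact \ref{f:speed} applies.
\end{proof}

The lemma does not bound the duration of an epoch. An epoch may even
last forever, provided that its drift stays within the bound.

\section{Three tapes simulate two heads with weak extra storage}\label{s:main}

The difficulty in performing an epoch is that the heads of tapes 1 and 2
are hosts, so they cannot travel to the seam. To release a host we move
a neighbourhood of its virtual head to the free tape. This is another
copying problem, on a smaller scale, and both simulations are therefore
recursive.

\subsection{A pushdown store is enough}

With a pushdown store, data can be read from one tape at one time and
written on another tape later. It is enough that the two heads be free
one after the other. In between, a small neighbourhood of the virtual
head is handed from one tape to the other.

\begin{theorem}\label{t:pd}
A two-head tape can be simulated in real time by three tapes and one
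pushdown store.
\end{theorem}

Fix a virtual head $X$, and let $u$ and $w$ be the two tapes that do not
host the other virtual head. Their cells are numbered like the virtual
cells. Their heads are \emph{together} if both scan cell $X$. While they
are together, both execute the moves and writes of $X$.

The \emph{content} of a cell consists of a symbol of $U$ and one more
bit, which tells whether the cell is a \emph{landmark}. Commands do not
change this bit. There are also separate tracks for marks and scratch
work.

We first describe an \emph{excursion}. Suppose that the heads are
together and that one of them has a task of the following kind. It makes
a bounded number of passes over an interval of $O(r)$ cells around its
position, with a bounded number of steps per cell, using the pushdown
store. Such a task can copy, add, subtract and compare unary numbers of
size $O(r)$, and divide them by constants.

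The other head remains as the host. The travelling head marks its
departure cell and the cells that it visits. Whenever $X$ moves, it adds
$\pm1$ to a register in the cell that it is scanning. These registers
stay bounded.

When the task is done, it starts a signed unary counter on top of the
pushdown store. Further moves of $X$ are added directly to this counter.
In one more pass it transfers the registers to the counter and erases
its scratch work, and then it returns to the departure cell. The counter
now holds the offset of $X$ from that cell. The head walks towards $X$,
updating the counter, until the counter is zero. For all sufficiently
large $C$, the heads are together again after $O(r)$ background steps in
total, with a constant that does not depend on $C$.

\begin{lemma}\label{l:sync}
There is a constant $a$ such that the following holds for all
sufficiently large $C$. Suppose that the heads of $u$ and $w$ are
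together at cell $p$, that $u$ hosts $X$, that a power of two $r$ is
written in unary on top of the pushdown store, and that $u$ has no
landmark in $[p\pm r/4]$. Then a procedure $\Sync(r,u,w)$ removes $r$
from the store and ends with the heads together, after at most $ar$
background steps. Moreover:
\begin{enumerate}
\item the replies, and the final content of $u$, are the same as if $u$
had served $X$ throughout and nothing else had been done;
\item for some interval $J$ with $[p\pm r]\subseteq J\subseteq[p\pm3r]$,
the final content of $w$ equals that of $u$ on $J$, and is unchanged
outside $J$.
\end{enumerate}
\end{lemma}

\begin{proofof}{of Lemma \ref{l:sync}}
For $r<256$ the procedure is one atomic operation. For larger $r$ it
begins with an excursion of $w$ that puts $r/8$ on top of $r$, and
continues as follows.
\begin{enumerate}
\item Call $\Sync(r/8,u,w)$.
\item Let $w$ be the host. In an excursion, $u$ makes a landmark at the
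cell $q$ that lies $r/8$ cells to the right of its departure cell. It
pushes the content of $J=[q\pm2r]$, omitting the new landmark. The two
sides of $q$ are pushed separately, each from its far end towards $q$.
\item Call $\Sync(r/32,w,u)$.
\item Call $\Sync(r/4,u,w)$.
\item Let $u$ be the host. In an excursion, $w$ goes to the first
landmark on its right. It pops the two saved pieces and writes them
outwards from there.
\item Call $\Sync(r/32,u,w)$.
\item Call $\Sync(r/4,w,u)$.
\end{enumerate}
The excursion in step 2 also removes $r$. It pushes the arguments of
steps 7 and 6 below the saved content, and those of steps 4 and 3 above
it. Every argument is accompanied by a label that tells where to
continue after the call.

The arguments of the five recursive calls add up to $11r/16$, and the
rest takes $O(r)$ steps. This gives the bound $ar$ by induction. If
$C\ge200a$, the drift is at most $r/200+1\le r/100$. So $X$ stays in
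$P=[p\pm r/100]$, and
\[
p+0.115r\le q\le p+0.135r .
\]

Call the content described in part 1 of the lemma the \emph{reference
content}. It changes only inside $P$. We follow the two tapes through
the seven steps.

After step 1, $w$ has the reference content on $[p\pm0.115r]$, so it
serves $X$ correctly in step 2. After step 2, $u$ differs from the
reference content only in $P$ and by the landmark at $q$. The saved copy
agrees with the reference content outside $P$.

The interval copied in step 3 contains $P$, because $r/32\ge2r/100$. It
lies in $[p\pm0.104r]$, where $w$ is correct, and it misses $q$. Hence
$u$ now differs from the reference content only by the landmark.

Step 4 copies at least $[p\pm0.24r]$ to $w$, and $q$ is the only
landmark in that interval. So step 5 finds $q$, in $O(r)$ steps, and
writes the saved copy in the right place. This erases the landmark on
$w$ and leaves $w$ with the reference content on $J\setminus P$.

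Step 6 corrects $w$ on $P$ without reaching $q$. The interval copied in
step 7 contains $q$ and lies in $[p\pm0.76r]\subseteq J$. So step 7
erases the landmark on $u$ and leaves $u$ with the reference content.
All changes to $w$ took place in $J$, and
$[p\pm r]\subseteq J\subseteq[p\pm3r]$.

Finally, the recursive calls require their source tape to have no
landmark within distance at most $r/16$ of a point of $P$. At each call
the source tape has the reference content on $[p\pm0.08r]$, so this
holds.
\end{proofof}

\begin{proofof}{of Theorem \ref{t:pd}}
We perform an epoch of large width $d$. The seam is marked on tapes 1
and 2. The pushdown store holds a power of two $r$ with
$d/200\le r\le d/50$. At the beginning, each host marks its position.

A \emph{visit} to tape $u\in\{1,2\}$ goes as follows. We renumber the
cells of tape 3 so that its head is together with the head of $u$. We
call $\Sync(r,u,3)$, let $u$ make an excursion of length $O(d)$ while
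tape 3 is the host, and call $\Sync(r/4,3,u)$. The free head prepares
the arguments and keeps a copy of $r$ above any other stored data
between visits.

Four visits are enough, to tapes 1, 2, 1 and 2 in this order. The first
pushes the distance from the initial position of $L$ to the seam. The
second measures the corresponding distance for $R$, and computes $d$ and
$s'-s$. If $s'>s$, the cells between the seams are pushed in the second
visit and popped in the third. If $s'<s$, they are pushed in the third
and popped in the fourth. The visits also update the marks.

For the next epoch we leave the power of two in $(d/128,d/64]$, which is
obtained from $r$ by a bounded number of doublings or halvings. It has
the required size, since the width changes by at most ten per cent.

The epoch takes $O(d)=O(r)$ background steps. Its drift is therefore at
most $r/10\le d/20$ when $C$ and $d_0$ are large. Consequently, in each
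visit the interval copied back to $u$ contains every cell on which the
virtual head has written during the visit. It is contained in the
interval first copied to tape 3, because $3r/4+2r/10\le r$. By
(\ref{e:seam}) it misses the cells between the seams. So the epoch is
correct, and Lemma \ref{l:epoch} completes the proof.
\end{proofof}

\subsection{Counters are enough}

We now replace the pushdown store by counters, which cannot hold a long
string. Data must then pass directly from one tape to another, and for
this both heads have to move. Only one head is free, so the other must
be a host.

We place each virtual head in a folded copy of its neighbourhood, with a
densely packed buffer on other tracks of the same cells. If a virtual
head travels far in either direction, its host passes over the buffer
and can exchange data with the free head. If neither virtual head
travels far, there is little drift and we can afford to wait.

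\begin{theorem}\label{t:count}
A two-head tape can be simulated in real time by three tapes and a fixed
number of counters.
\end{theorem}

Let $N=1000$ and $S=10^6$, and let $K\ge1000NS$ be a power of two. The
constants hidden in $O(\cdot)$ may depend on these numbers, but not on
$C$ or on the threshold $e_0\ge K$ introduced below.

Each tape has an \emph{upper} track, a \emph{lower} track, $S$
\emph{buffer} tracks and a \emph{flag} track. These $T=S+3$ tracks are
the \emph{working} tracks. There is also one \emph{spare} track. All
tracks have the same alphabet. A \emph{place} is one track of one cell.
A \emph{segment} is a sequence of consecutive places on one track, read
in either direction.

\begin{definition}
The \emph{straight layout} stores virtual cell $x$ on the upper track of
cell $x$. The layout \emph{folded at $c$ with origin $o$} stores, for
$t\ge0$, virtual cells $c+t$ and $c-1-t$ on the upper and lower tracks
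of cell $o+t$. It has a special \emph{wall} symbol in cell $o-1$. A
\emph{layout} is the restriction of one of these to an interval of
virtual cells, which it is said to \emph{cover}.
\end{definition}

A host follows a layout by remembering its track, and it changes track
when it touches the wall. Layouts do not increase distances. For a
layout $\sigma$, we write $\sigma(x)$ for the place of virtual cell $x$.

\medskip\noindent{\bf Use of the counters.}
A procedure working at scale $e$ has a bounded number of integer
variables of size $O(e)$, kept in counters. They are lengths and
relative positions. They describe, in particular, the nearby parts of
the layouts. Copying, addition, comparison, multiplication and division
by constants, and moving the free head to a given cell all take $O(e)$
steps.

Some variables are \emph{live}: they are updated whenever a given head
moves. To read a live variable, we freeze it and at the same moment
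start a new live variable at zero. The frozen value can then be used,
and added to the new variable, in $O(e)$ steps. In this way a procedure
can record the positions of the virtual heads at a chosen moment. It can
also set up a live variable for the offset of a host from a given cell.

The variables of a caller, together with its point of return, form its
\emph{frame}. They are frozen at the call. The called procedure saves
the frame in binary on a spare track, as specified below, and restores
it at the end. It also returns the net motion of each virtual head. The
scales of caller and callee differ by a bounded factor. Hence the frame
has $O(\log e)$ bits, and converting it takes $O(e)$ steps. A fixed
number of counters thus serves for the whole recursion.

\medskip
We construct two procedures. Both serve all commands correctly. Apart
from the effect of the commands and the effects stated, they leave every
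place as they found it. They may wait forever, and then their drift
bounds hold forever. The parameters $e$ and $\rho$ are powers of two.

For the first procedure, the \emph{zone} of a tape is the set of cells
within distance $7NSe$ of the initial position of its head.

\begin{lemma}\label{l:copy}
Let two disjoint segments, the source and the destination, have the same
length, at most $NSe$. Suppose that:
\begin{enumerate}
\item each segment lies within distance $7NSKe$ of the head of its tape;
\item the spare tracks are blank in the three zones, and neither segment
uses a spare track inside a zone;
\item the layout of each virtual head covers all virtual cells within
distance $40Ne$ of it, and neither segment contains the place of such a
cell or a wall adjacent to such a place.
\end{enumerate}
Then a procedure $\Copy(e)$ copies the source to the destination with
drift at most $30Ne$. It ends with the original hosts and layouts, and
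with the free head at its initial position.
\end{lemma}

\begin{lemma}\label{l:move}
Let $X$ be a virtual head, let $|X-c|\le\rho/4$, and let
$I=[c-\rho,c+\rho)$. Let $\tau$ be a layout of $I$ on the free tape,
with its wall in place if it needs one, and let the free head be at
$\tau(c)$. Suppose that:
\begin{enumerate}
\item the present layout $\sigma$ of $X$ covers $I$;
\item the layout of the other virtual head covers all virtual cells
within distance $\rho/2$ of that head;
\item the spare tracks are blank within distance $3\rho$ of $\sigma(c)$,
of $\tau(c)$, and of the other host.
\end{enumerate}
Then a procedure $\Move(\rho)$, with drift at most $\rho/1000$, stores
$I$ according to $\tau$ and makes that tape the host of $X$. The former
host ends free at $\sigma(c)$. The places $\sigma(I)$ may be left out of
date.
\end{lemma}

We prove the two lemmas together, for sufficiently large $C$ and $e_0$.
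Give $\Copy(e)$ the rank $e$ and $\Move(\rho)$ the rank $\rho/32$. Every
recursive call will have smaller rank than its caller. For $e<e_0$ and
for $\rho<Ke_0$ the procedures are atomic operations.

Apart from recursive calls and from the sweeps defined below, each
procedure makes linearly many background steps, in a bounded number of
stretches. We call this work the \emph{overhead}. We choose $C$ and
$e_0$ so that it contributes at most $e/10^4$, respectively $\rho/10^4$,
to the drift, and so that a frame takes at most $e$, respectively
$\rho$, places.

A segment of length $\ell$ can be copied in pieces by calls of
$\Copy(e')$. These calls have total drift at most
\begin{equation}\label{e:cost}
30Ne'\left\lceil\frac{\ell}{NSe'}\right\rceil\le\frac{30\ell}{S}+30Ne' .
\end{equation}

\begin{proofof}{of Lemma \ref{l:move}}
Let $c'$ be the initial position of $X$, and let
$I'=[c'-\rho/2,c'+\rho/2)\subseteq I$. The procedure has four steps. The
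first two use $\Copy(\rho/K)$, called with the free head at $\tau(c)$.
\begin{enumerate}
\item Write the caller's frame on the spare track of the free tape, at
distance between $2\rho$ and $3\rho$ from $\tau(c)$. Copy it to the
corresponding places beside $\sigma(c)$, and erase the original.
\item Copy the virtual cells of $I\setminus I'$ from $\sigma$ to $\tau$.
\item Bring the free head to $\tau(c')$ and call $\Move(\rho/2)$ for
$I'$.
\item The former host is now free. Recover and erase the frame, and go
to $\sigma(c)$.
\end{enumerate}

The set $I\setminus I'$ consists of two intervals, and each layout has
at most one fold. Together with the frame, we therefore copy at most
five segments, of total length at most $2\rho$. By (\ref{e:cost}),
everything except the call in step 3 has drift at most
\[
\frac{60\rho}{S}+\frac{150N\rho}{K}+\frac{\rho}{10^4}\le\frac{\rho}{2000}.
\]
That call adds at most $\rho/2000$. In particular $X$ never leaves $I'$,
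so the copies made in step 2 remain correct.

We check the hypotheses of the calls of $\Copy$. Their segments are
within distance $4\rho$ of the heads. Their zones have radius
$7NS\rho/K<\rho/100$, so they lie in the blank regions and miss the
frame. The virtual cells within distance $40N\rho/K$ of $X$ lie in $I'$.
Those near the other virtual head are covered, and they are on the third
tape.

For the call in step 3, the cells within distance $3\rho/2$ of
$\sigma(c')$ are within distance $7\rho/4$ of $\sigma(c)$, so they miss
the frame. Its other hypotheses follow directly from ours and from the
drift bound.
\end{proofof}

\begin{proofof}{of Lemma \ref{l:copy}}
The procedure makes room on each tape, transfers the source in at most
$N$ batches, and puts back what it displaced.

\medskip\noindent\emph{Making room.}
On a tape whose head starts at cell $p$, consider the five intervals
\[
[\,p+iNSe,\ p+(i+1)NSe\,),\qquad 1\le i\le5 .
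\]
Each of the two segments meets at most two of them. Choose one that
neither segment meets. Its first $17e$ cells are the \emph{workspace} of
the tape, and the spare track of its second half is the \emph{save
area}. The save area has $500Se\ge17Te+e$ places.

Write the caller's frame in the save area of the free tape. Then copy
the $T$ working tracks of each workspace to the save area of the same
tape, using $\Copy(e/K)$ with the free head at its initial position. At
the end of the procedure these tracks are copied back, and the save
areas are erased by copying blanks from another part of the spare track.

Saving and restoring involve $6T$ segments of length $17e$, and erasing
involves $3T$ more. For the blanks we use $17e$ places of the spare
track next to the save area. By (\ref{e:cost}), the drift of all these
calls is at most
\begin{equation}\label{e:save}
9T\left(\frac{510e}{S}+\frac{30Ne}{K}\right)\le4600e .
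\end{equation}
Their hypotheses hold as long as our total drift is at most $30Ne$.
Indeed, their segments lie within distance $7NSe$ of the heads, and at
distance more than $NSe/2$ from them. Their zones have radius less than
$e$.

In each workspace let $o$ be the second cell. For $0\le i<e$, \emph{slot
$i$} consists of the buffer and flag tracks of cell $o+e+i$. A slot can
hold a block of $S$ symbols, and its flag tells whether it does.

\medskip\noindent\emph{Passes.}
A \emph{pass} is specified by a tape $f$ and has three parts.

The first part makes $f$ the free tape. For each virtual head $X$ let
$c_X$ be its position at the beginning of the pass. We use $\Move(16e)$
to transfer the interval $[c_X-16e,c_X+16e)$ to a workspace, folded at
$c_X$ with origin $o$. First $L$ goes to the workspace of the free tape.
Then $R$ goes to the workspace of the tape just released. If $f$ is not
the free tape at this point, one more call transfers the virtual head
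hosted by $f$ to the workspace of the free tape.

The second part is the \emph{sweep}. For $i=0,\dots,e-1$ in turn, the
free head waits until one of the two hosts is at slot $i$ of its own
workspace. It then exchanges data with that host, in a way specified
below, and advances by at most $S$ cells. Two live variables give the
offsets of the hosts from slot $i$. For large $C$, the test, the
exchange and the advance all fit between two consecutive commands.

The third part undoes the calls of the first part in reverse order. This
returns both virtual heads to their original tapes and layouts.

The first part, including the preparation of the free head and the
counters, has drift less than $e/2$. So both hosts are to the left of
slot $0$ when the sweep begins. Inductively, when the wait for slot $i$
begins, both hosts are to the left of slot $i$. Hence no arrival is
missed, and neither host passes slot $e-1$ during the sweep. Because the
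layouts are folded, this means that $|X-c_X|\le2e$ for both virtual
heads, however long the sweep lasts. The third part has drift less than
$e/2$. Thus a pass has drift at most $3e$.

The hypotheses of Lemma \ref{l:move} hold for all these calls. We always
have $|X-c_X|\le3e<16e/4$. The original layouts cover the transferred
intervals, since $30Ne+16e\le40Ne$. The spare tracks must be blank
within distance $48e$ of certain points. Each of these points is in a
workspace or within distance $40Ne$ of an initial head position. Such
neighbourhoods lie in the zones and miss the save areas. Finally, the
calls leave the slots, the source and the destination unchanged.

\medskip\noindent\emph{Batches.}
A batch consists of $e$ blocks of $S$ consecutive source symbols, the
last batch being padded if necessary. It is transferred in eight passes.
During the first part of the first pass, every tape is free at some
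moment before its workspace is used. At that moment its head writes the
wall and clears the flags of all slots.
\begin{itemize}
\item In the first pass, $f$ is the tape of the source. The free head
walks along the source. It gives block $i$ to the host that reaches slot
$i$, which stores the block there and sets the flag.
\item In the next six passes, $f$ is tape $1,2,3,1,2,3$ in turn. The
free head walks along its own slots. When a host reaches slot $i$ and
exactly one of the two slots holds a block, the block is copied to the
other one, and its flag is set.
\item In the last pass, $f$ is the tape of the destination. The free
head walks along the destination. It takes block $i$ from the host that
reaches slot $i$ and writes it down, omitting the padding.
\end{itemize}

We claim that before the last pass every block is on all three tapes.
Fix $i$. After the first pass, block $i$ is on some tape. That tape is
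free in one of the next three passes. Whichever host reaches slot $i$ in
that pass has the block afterwards. So after these three passes at least
two tapes have it. If the third tape still lacks it, consider the pass
among the following three in which that tape is free. Both hosts have
the block, so the free head receives it whichever of them comes first.
This proves the claim, and the last pass therefore writes the batch
correctly.

\medskip
There are at most $8N$ passes. With (\ref{e:save}) and the overhead, the
total drift is at most
\[
24Ne+4600e+e\le30Ne .
\]
The same estimate bounds every initial part of the procedure, which
justifies its use in checking the hypotheses of the calls.
\end{proofof}

\begin{proofof}{of Theorem \ref{t:count}}
Between epochs, tapes 1 and 2 use the straight layout and all spare
tracks are blank. Live variables hold $s-L$ and $R-s$.

In an epoch of large width $d$, we compute $s'-s$ and, by repeated
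doubling, the power of two $e$ with
\[
\frac{d}{1600N}<e\le\frac{d}{800N}.
\]
Then we call $\Copy(e)$ on the cells between the seams, and update the
live variables. The work outside the call takes $O(d)$ steps, so its
drift is at most $d/80$ when $C$ and $d_0$ are large.

The two segments have length at most $d\le NSe$ and lie within distance
$2d$ of the heads. By (\ref{e:seam}) they are at distance at least
$d/4-d/80$ from both virtual heads, whereas $40Ne\le d/20$. For the same
reason, the two layouts cover the cells required by Lemma \ref{l:copy}.
The epoch is therefore correct, and its drift is at most
$30Ne+d/80\le d/20$. Lemma \ref{l:epoch} completes the proof.
\end{proofof}

\subsection{Logarithmic space is enough}

Replacing the counters of Theorem \ref{t:count} by the tape of Fact
\ref{f:vit} gives a sharper form of the four-tape bound of Leong and
Seiferas.

\begin{corollary}\label{c:log}
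A two-head tape, and in particular a double-ended queue, can be
simulated in real time by four tapes, one of which is oblivious and uses
only $O(\log n)$ cells during the first $n$ commands.
\end{corollary}

\section{Conclusion}\label{s:concl}

Three tapes simulate a two-head tape in real time with the help of a
pushdown store, so the stronger lower bound suggested in \cite{JSV97} is
false. They also do so with the help of counters, so no fourth unit is
needed to hold data.

It remains open whether the counters can be removed. The use of them
that seems hardest to avoid is in a sweep. One host may run far ahead
and stop, and the simulator must then recognize the moment at which the
other host catches up. By Corollary \ref{c:log}, a lower bound for three
tapes would have to exploit a difficulty of this kind, one that
disappears with $O(\log n)$ extra bits.

One may also ask whether $h+1$ tapes and counters simulate $h$ heads for
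every $h$. Our exchange argument is special to three tapes. With four
tapes, a block held by exactly two of them need never reach a third,
because the input can always pair the free tape with a host that has
nothing to give to it or take from it.

\end{document}
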